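\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\inr}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Exotic Symplectic $4$-Balls in Weinstein and Closed $4$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a symplectic $4$-manifold contains a smooth $4$-ball with no symplectic embedding into standard $\R^4$ whenever its symplectic form or its first Chern class is nonzero on some sphere. This applies to every simply connected closed symplectic $4$-manifold, including $\C P^2$, and to the Weinstein manifold of any Legendrian link in $S^3$ with a nonzero rotation number. The proof determines all the Maslov and area classes that a product torus can have inside a smooth ball. We also extend the uniqueness theorem for Stein structures on $\R^4$ to structures of infinite type that are exhausted by sublevel domains with $b_1=0$.
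\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gromov \cite{Gr} discovered that $\R^{2n}$, $n\ge 2$, carries symplectic forms that admit no embedding into the standard one. In higher dimensions such forms can even come from Stein structures, as shown by Seidel--Smith \cite{SS} and McLean \cite{McL}. Ekholm and Ng \cite{EN} found an example that rests on a four-dimensional computation. Using their combinatorial model for Legendrian contact homology in $\#^k(S^1\times S^2)$, they exhibited a contractible Weinstein $4$-manifold with nonzero symplectic homology. Its square is an exotic Stein $\R^8$.

It is natural to ask whether anything of this kind happens on $\R^4$ itself. For Stein structures of finite type the answer is no, by theorems of Gromov and Eliashberg \cite{Gr,El,CE}. In infinite type, Gompf \cite{Go} put Stein structures on exotic smoothings of $\R^4$, but to our knowledge the question is open for the standard smoothing.

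A structure on the standard smoothing with nonzero symplectic homology would contain an \emph{exotic ball}, that is, a smooth $4$-ball that does not embed symplectically in standard $\R^4$. Abstract exotic balls are well known \cite{Gr,BP}, but those constructions do not place them in a Weinstein or closed $4$-manifold. So a first question is whether such a manifold can contain an exotic ball at all.

Our main result, Theorem~\ref{thm:main}, says that this is common. Every symplectic $4$-manifold $(M,\omega)$ for which $[\omega]$ or $c_1$ is nonzero on $\pi_2(M)$ contains an exotic ball. For example, one Weinstein handle attached to $B^4$ along a once stabilized unknot is enough. Likewise, a line in $\C P^2$ can be moved by a smooth isotopy so that its complement becomes an exotic symplectic $\R^4$. In many closed manifolds the ball can be chosen to contain an exact Lagrangian torus, and hence a Liouville domain with nonzero symplectic homology. We have not found these statements in the literature.

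The construction keeps a small Lagrangian product torus fixed and changes the ball around it. The torus lies in a tubular neighborhood of a circle in two different ways. In dimension four a circle can be carried around any sphere, embedded or not, and returned to its starting position. This changes the Maslov and area classes of the torus as measured in the ball, and Theorem~\ref{thm:periods} determines exactly which classes occur. We then apply the restrictions on Lagrangian tori in $\R^4$ due to Viterbo \cite{Vi}; see also Polterovich \cite{Po}.

The smooth ingredients are not new. Diffeomorphisms obtained from loops of circles are a standard tool in $4$-manifold topology, see for instance Budney--Gabai \cite{BG}. The parity condition in Theorem~\ref{thm:periods} comes from Rokhlin's quadratic form \cite{Ro}.

In the opposite direction, Theorem~\ref{thm:unique} shows that in a Weinstein manifold homeomorphic to $\R^4$, every connected sublevel domain with $b_1=0$ is a ball. If such domains exhaust the manifold, then it is symplectically standard. In particular, no sequence of Weinstein handles turns the contractible manifold of \cite{EN} into $\R^4$. The proof adapts to infinite cobordisms an argument of Gordon \cite{Gor}, which was applied to compact Stein cobordisms in \cite{DLVW}.

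These results fall short of deciding whether the standard smooth $\R^4$ has an exotic Stein structure. Our exotic balls need a sphere on which $\omega$ or $c_1$ is nonzero, and our uniqueness theorem needs the hypothesis on $b_1$.

The paper is organized as follows. Section~\ref{sec:balls} constructs the balls and proves the main result. Section~\ref{sec:appl} gives examples and consequences. Section~\ref{sec:stein} treats Stein structures on $\R^4$.

\section{Balls containing a Lagrangian torus}\label{sec:balls}

In this section $(M,\omega)$ is a connected symplectic $4$-manifold without boundary, and $\Pi\subset H_2(M;\Z)$ is the image of the Hurewicz map from $\pi_2(M)$. We describe the obstruction to embedding a ball in Section~\ref{ssec:periods} and the smooth move in Section~\ref{ssec:move}. We combine them in Section~\ref{ssec:main}.

\subsection{Periods of a torus in a ball}\label{ssec:periods}

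\begin{definition}
A \emph{ball} in $M$ is the image $B$ of a smooth embedding of the closed $4$-disk. It is \emph{exotic} if $(\inr B,\omega)$ has no symplectic embedding into $(\R^4,\omega_{\rm st})$.
\end{definition}

Let $T\subset\inr B$ be a Lagrangian torus. The boundary map $H_2(B,T)\to H_1(T)$ is an isomorphism. Hence symplectic area and Maslov index of disks in $B$ define homomorphisms
\[
a_B\colon H_1(T)\to\R,\qquad \mu_B\colon H_1(T)\to 2\Z .
\]
We call $T$ \emph{exact in $B$} if $a_B=0$.

\begin{lemma}\label{lem:viterbo}
If no class $\gamma\in H_1(T)$ has both $\mu_B(\gamma)=2$ and $a_B(\gamma)>0$, then $B$ is exotic.
\end{lemma}

\begin{proof}
A symplectic embedding of $\inr B$ into $\R^4$ takes $a_B$ and $\mu_B$ to the usual area and Maslov classes of the image torus. By Viterbo's theorem \cite{Vi}, every Lagrangian torus in $\R^{2n}$ has a loop of positive area whose Maslov index lies between $2$ and $n+1$. For $n=2$ this index is $2$, since it is even.
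\end{proof}

We now fix the tori that we will use. Suppose that the open polydisk
\[
P(b_1,b_2)=\{(z_1,z_2)\in\C^2\colon \pi|z_1|^2<b_1,\ \pi|z_2|^2<b_2\}
\]
is symplectically embedded in $M$. By Darboux's theorem this is possible for small $b_1,b_2$. Choose $a_k=\pi r_k^2$ with $0<a_k<b_k$, and let
\[
T=T(a_1,a_2)=\{|z_1|=r_1,\ |z_2|=r_2\}.
\]
The disks
\[
D_1=\{|z_1|\le r_1,\ z_2=r_2\},\qquad D_2=\{z_1=r_1,\ |z_2|\le r_2\}
\]
have Maslov index $2$ and areas $a_1,a_2$. Their boundaries $\gamma_1,\gamma_2$ form a basis of $H_1(T)$.

Given a ball $B$ with $T\subset\inr B$, glue a disk in $B$ bounded by $\gamma_k$ to the disk $D_k$ with reversed orientation. The class $A_k(B)\in\Pi$ of the resulting sphere does not depend on the choice of disk, and
\begin{equation}\label{eq:periods}
a_B(\gamma_k)=a_k+\omega(A_k(B)),\qquad
\mu_B(\gamma_k)=2+2c_1(A_k(B)).
\end{equation}

\subsection{Carrying a circle around a sphere}\label{ssec:move}

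Let $f_t$, $t\in[0,1]$, be an isotopy of $M$ with $f_0=\id$, and let $\gamma$ be an oriented loop that is fixed pointwise by $f_1$. The loops $f_t(\gamma)$ sweep out a map of a torus, whose class we denote by $\tau_f(\gamma)\in H_2(M)$. We orient this torus so that
\begin{equation}\label{eq:sweep}
[f_1(u)-u]=\tau_f(\gamma)
\end{equation}
for every $2$-chain $u$ with $\partial u=\gamma$. If $f_1$ is the identity on a set $V$, then for loops in $V$ the class $\tau_f(\gamma)$ depends only on the free homotopy class of $\gamma$ in $V$.

\begin{lemma}\label{lem:move}
Let $V\cong S^1\times D^3$ be a closed tubular neighborhood of an oriented embedded circle $C\subset M$, and let $A\in\Pi$. There is a compactly supported smooth isotopy $f_t$ of $M$ with
\[
f_0=\id,\qquad f_1(V)=V,\qquad f_1|_C=\id,\qquad \tau_f(C)=A.
\]
If $c_1(A)$ is even, then we may also require $f_1|_V=\id$.
\end{lemma}

\begin{proof}
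Begin with the constant homotopy $F\colon S^1\times[0,1]\to M$ of $C$. Modify it on a small interior disk by connected sum with a sphere, so that the associated map of a torus represents $A$.

The equation $F(s,t)=F(s',t)$ with $s\ne s'$ imposes four conditions on three parameters. The equation $\partial_sF(s,t)=0$ imposes four conditions on two parameters. After a generic perturbation, fixed near $t=0,1$, neither has a solution. Then $F$ is a loop of embeddings of the circle. Extend it to a compactly supported isotopy $f_t$ of $M$.

By uniqueness of closed tubular neighborhoods, a further isotopy fixing $C$ arranges that $f_1$ preserves $V$ and acts on it by
\[
(s,x)\mapsto(s,\rho(s)x)
\]
for a loop $\rho$ in $O(3)$. This loop lies in $SO(3)$, because $f_1$ preserves the orientations of $M$ and $C$. The further isotopy does not change $\tau_f(C)$, so the first assertion follows.

The normal bundles of the circles $f_t(C)$ form a rank three bundle $E$ over the torus, with clutching function $\rho$. The bundle $E\oplus\R$ is the pullback of $TM$. Thus the class of $\rho$ in $\pi_1(SO(3))=\Z/2$ equals $w_2(M)(A)$, which is $c_1(A)$ modulo $2$. If this vanishes, then a null-homotopy of $\rho$ extends to an ambient isotopy that fixes $C$ and makes $f_1$ the identity on $V$.
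\end{proof}

\subsection{The main result}\label{ssec:main}

For small $\delta>0$, the set
\[
V_1=\left\{\frac{(|z_1|-r_1)^2}{\delta^2}+\frac{|z_2|^2}{(r_2+\delta)^2}\le 1\right\}\subset P(b_1,b_2)
\]
is a closed tubular neighborhood of the circle $C_1=\{|z_1|=r_1,\ z_2=0\}$. Its interior contains $T$ and $D_2$. Inside $V_1$, the loop $\gamma_1$ is homotopic to $C_1$ and the loop $\gamma_2$ is contractible. Define $V_2$ and $C_2$ by exchanging the indices. Finally, fix a ball $B_0\subset P(b_1,b_2)$ whose interior contains $V_1\cup V_2$.

\begin{theorem}\label{thm:periods}
Let $A_1,A_2\in\Pi$. There is a ball $B$ with $T\subset\inr B$ and $A_k(B)=A_k$ for $k=1,2$ if and only if $c_1(A_1)\,c_1(A_2)$ is even. In that case we may take $B=h(B_0)$, where $h$ is the time one map of a compactly supported smooth isotopy of $M$.
\end{theorem}

\begin{proof}
Suppose first that the product is even. By symmetry we may assume that $c_1(A_2)$ is even. Lemma~\ref{lem:move} gives an isotopy $f_t$ for $(V_1,A_1)$, and an isotopy $g_t$ for $(V_2,A_2)$ with $g_1|_{V_2}=\id$.

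The ball $B'=f_1(B_0)$ contains $f_1(V_1)=V_1$ in its interior. In particular it contains $T$ and $D_2$, so $A_2(B')=0$. Let $N\subset V_1$ be an annulus with boundary $\gamma_1-C_1$, and let $u\subset B_0$ be a disk with boundary $C_1$. Then $\gamma_1$ bounds the disk $N+u$ in $B_0$ and the disk $N+f_1(u)$ in $B'$. The first of these is homologous to $D_1$ relative to its boundary. By \eqref{eq:sweep},
\[
A_1(B')=\tau_f(C_1)=A_1 .
\]

Now put $B=g_1(B')$. Since $g_1$ fixes $T$ pointwise, we have $T\subset\inr B$, and \eqref{eq:sweep} gives
\[
A_k(B)=A_k(B')+\tau_g(\gamma_k).
\]
Inside $V_2$ the loop $\gamma_1$ is contractible and $\gamma_2$ is homotopic to $C_2$. Hence $\tau_g(\gamma_1)=0$ and $\tau_g(\gamma_2)=A_2$, as required.

Conversely, let $B$ be any ball with $T\subset\inr B$. The torus bounds a compact oriented $3$-manifold in $B$, and this Seifert manifold frames the normal bundle of $T$. The framing is characterized by the condition that push-offs of loops on $T$ have intersection number zero with the Seifert manifold. Seifert manifolds in $B$ and in $B_0$ differ by a $3$-cycle in $M$, and the push-offs are null-homologous in $M$. So the two balls give the same framing.

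The unique spin structure on $B$, together with this framing, induces a spin structure on $T$. Let
\[
q_B\colon H_1(T;\Z/2)\to\Z/2
\]
be the associated quadratic form, which vanishes on a simple closed curve exactly when the induced spin structure on that curve bounds. The spin structure on $T$ extends over the Seifert manifold, so its Arf invariant vanishes:
\[
q_B(\gamma_1)\,q_B(\gamma_2)=0 .
\]

In $B_0$ the torus bounds a solid torus with meridian $\gamma_1$, and another with meridian $\gamma_2$. Hence $q_{B_0}(\gamma_1)=q_{B_0}(\gamma_2)=0$. The spin structures of $B$ and $B_0$ differ along $\gamma_k$ exactly when $w_2(M)$ is nonzero on the sphere $A_k(B)$. Therefore $q_B(\gamma_k)\equiv c_1(A_k(B))$ modulo $2$, and the parity condition follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be a connected symplectic $4$-manifold. If $[\omega]$ or $c_1(M)$ is nonzero on $\pi_2(M)$, then $M$ contains an exotic ball. Moreover, any nonempty open subset of $M$ can be moved by a compactly supported smooth isotopy so as to contain such a ball.
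\end{theorem}

\begin{proof}
Place a small polydisk in the given open set and take $T=T(\epsilon,\epsilon)$ inside it. Choose $S\in\Pi$ with $(\omega(S),c_1(S))\neq(0,0)$. For each integer $m$, Theorem~\ref{thm:periods} gives a ball $B=h(B_0)$ with $A_1(B)=A_2(B)=2mS$. For $\gamma=k_1\gamma_1+k_2\gamma_2$, equation \eqref{eq:periods} reads
\begin{align}
\mu_B(\gamma)&=(k_1+k_2)\bigl(2+4m\,c_1(S)\bigr),\label{eq:mu}\\
a_B(\gamma)&=(k_1+k_2)\bigl(\epsilon+2m\,\omega(S)\bigr).\notag
\end{align}

If $c_1(S)\ne0$, choose $m$ with $m\,c_1(S)>0$. Then no class has Maslov index $2$. If $c_1(S)=0$, choose $m$ with $\epsilon+2m\,\omega(S)<0$. Then every class of Maslov index $2$ has negative area. In both cases Lemma~\ref{lem:viterbo} shows that $B$ is exotic.
\end{proof}

\section{Examples and applications}\label{sec:appl}

In this section we apply the construction to Weinstein manifolds and to closed manifolds. We then show that an exotic ball can already be recognized from a neighborhood of its boundary.

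\subsection{Weinstein $4$-manifolds}

For a Legendrian link $\Lambda\subset S^3$, let $X_\Lambda$ be the completion of the domain obtained by attaching Weinstein handles to $B^4$ along $\Lambda$. The co-cores complete to Lagrangian planes, and their complement is diffeomorphic to $\R^4$.

\begin{proposition}\label{prop:weinstein}
Suppose that some component of $\Lambda$ has nonzero rotation number. After a compactly supported smooth isotopy of the co-core planes, their complement has no symplectic embedding into standard $\R^4$.

If some component has rotation number $\pm1$, then the minimal Maslov numbers of a product torus in balls of $X_\Lambda$ are exactly the positive integers congruent to $2$ modulo $4$.
\end{proposition}

\begin{proof}
The manifold $X_\Lambda$ is simply connected, so $\Pi=H_2(X_\Lambda)$. The first Chern class evaluates on the class of each handle as the rotation number of its attaching circle \cite[Proposition~2.3]{Go}. The first assertion is then Theorem~\ref{thm:main}, applied to the complement of the co-cores.

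If $c_1(S)=1$, then \eqref{eq:mu} realizes $2+4m$ for every $m\ge0$. Conversely, for any ball $B$ around the torus, Theorem~\ref{thm:periods} and \eqref{eq:periods} show that $\mu_B(\gamma_k)\equiv2$ modulo $4$ for at least one $k$.
\end{proof}

\subsection{Closed manifolds and exact tori}

If $M$ is closed and simply connected, then $\Pi=H_2(M)$ and $[\omega]\ne0$, so Theorem~\ref{thm:main} applies. Taking the open set to be the complement of a line, we obtain the following.

\begin{proposition}
There is a sphere in $\C P^2$, smoothly isotopic to a line, whose complement is diffeomorphic to $\R^4$ but has no symplectic embedding into standard $\R^4$.\qed
\end{proposition}

Gromov's original exotic structures contain closed exact Lagrangians. We can arrange this too, provided that $M$ has a sphere of small positive area.

\begin{proposition}\label{prop:exact}
Let $A\in\Pi$ have even Chern number and area $a>0$. If $P(b,b)$ embeds symplectically in $M$ for some $b>a$, then some ball in $M$ contains a Lagrangian torus that is exact in that ball. The hypothesis holds in each of the following cases:
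\begin{enumerate}
\item the group $\omega(\Pi)\subset\R$ is not cyclic;
\item $M$ is a sufficiently small blow-up of any symplectic $4$-manifold;
\item $M=S^2\times S^2$ with a product form, and neither factor has area an integer multiple of the area of the other.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:periods} to $T(a,a)$ with $A_1=A_2=-A$. Then $a_B=0$ by \eqref{eq:periods}.

In case (1) the group $\omega(2\Pi)$ is dense, so we may choose $A\in2\Pi$ with $a$ small enough for Darboux's theorem to apply.

In case (2), let $E$ be the exceptional class and take $A=2E$. Any polydisk that is disjoint from the blown-up ball persists in $M$, and a fixed one is large enough once the blow-up is small.

In case (3) all Chern numbers are even, and the group generated by the two areas contains a positive number $a$ smaller than both. Removing a point from each factor leaves a polydisk of the required size.
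\end{proof}

A small Weinstein neighborhood of the torus in Proposition~\ref{prop:exact} is a disk bundle in $T^*T^2$, embedded exactly in the ball. So these balls contain Liouville domains with nonzero symplectic homology.

\begin{remark}
Some condition on areas is necessary. Normalize $\C P^2$ so that a line has area $\pi$. Cieliebak and Mohnke \cite[Theorem~1.1]{CM} proved that every Lagrangian torus in $\C P^2$ bounds a disk with area in $(0,\pi/3]$. If the torus were exact in a ball, then every disk with boundary on it would have area in $\pi\Z$. Thus $\C P^2$ contains exotic balls, but none of them contains an exact Lagrangian torus.
\end{remark}

\subsection{The boundary of an exotic ball}

\begin{proposition}
If $B\subset M$ is an exotic ball, then no neighborhood of the $3$-sphere $\partial B$ embeds symplectically in standard $\R^4$.
\end{proposition}

\begin{proof}
Suppose that such an embedding exists, and let $\Omega\subset\R^4$ be the compact region bounded by the image of $\partial B$. For a primitive $\lambda$ of $\omega|_{\partial B}$, the integral of $\lambda\wedge\omega$ does not depend on the choice of $\lambda$. By Stokes' theorem it is positive both for the boundary orientation from $B$ and for the boundary orientation from $\Omega$. These orientations therefore agree, and so the inner collar of $\partial B$ is mapped into $\Omega$.

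We may then form the symplectic manifold
\[
M'=B\cup(\R^4\setminus\inr\Omega).
\]
It agrees with $\R^4$ outside a compact set. The Mayer--Vietoris sequences for the splittings of $\R^4$ and $M'$ along $S^3$ give $H_2(M')=0$, so $M'$ is minimal. By the theorem of Gromov and McDuff \cite[Theorem~9.4.2]{MS}, a connected minimal symplectic $4$-manifold that agrees with $\R^4$ outside a compact set is symplectomorphic to $\R^4$. Hence $B$ embeds in $\R^4$, a contradiction.
\end{proof}

\section{Stein structures on $\R^4$}\label{sec:stein}

In this section a \emph{Weinstein manifold} is an exact symplectic manifold $(X,d\lambda)$ whose Liouville field is complete and gradient-like for an exhausting Morse function $\phi$. We allow infinitely many critical points. Every Stein manifold carries such a structure \cite{CE}. A \emph{sublevel domain} is a connected component of $\{\phi\le c\}$ for a regular value $c$. In dimension four all critical points have index at most $2$, so a sublevel domain has connected boundary.

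\begin{theorem}\label{thm:unique}
Let $X$ be a Weinstein manifold that is homeomorphic to $\R^4$.
\begin{enumerate}
\item If $W\subset X$ is a sublevel domain with $b_1(W)=0$, then $W$ is diffeomorphic to $B^4$ and its completion is symplectomorphic to standard $\R^4$.
\item If every compact subset of $X$ lies in a sublevel domain with $b_1=0$, then $X$ is symplectomorphic to standard $\R^4$.
\end{enumerate}
\end{theorem}

We prove the theorem after two lemmas.

\begin{lemma}\label{lem:GR}
Let $G$ be a residually finite group, let $F$ be free on $x_1,\dots,x_n$, and let $w_1,\dots,w_m\in G*F$. Suppose that the $m\times n$ matrix of exponent sums of the $x_j$ in the $w_i$ has rank $m$. Then $G$ injects into $(G*F)/\langle\!\langle w_1,\dots,w_m\rangle\!\rangle$.
\end{lemma}

\begin{proof}
For $G$ finite and $m=n$, this is the theorem of Gerstenhaber and Rothaus \cite{GR}. In general, given $g\ne1$ in $G$, pass to a finite quotient of $G$ in which $g$ survives. Choose a nonsingular $m\times m$ minor and set the other variables equal to $1$. By the finite case, $g$ survives in the resulting quotient.
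\end{proof}

\begin{lemma}\label{lem:union}
A symplectic manifold that is an increasing union of open sets $U_i$, each symplectomorphic to standard $\R^4$, is symplectomorphic to standard $\R^4$.
\end{lemma}

\begin{proof}
We use extension after restriction \cite{EH}: a symplectic embedding $\R^4\to\R^4$ agrees on any given closed round ball with a symplectomorphism of $\R^4$.

After passing to a subsequence, we may choose compact sets $K_i\subset U_i$ that exhaust the union. Suppose that we have a symplectomorphism $\psi_i\colon\R^4\to U_i$ and a radius $R_i\ge i$ with $K_i\subset\psi_i(B(R_i))$. Choose any symplectomorphism $\psi\colon\R^4\to U_{i+1}$, and a symplectomorphism $\chi$ of $\R^4$ that agrees with $\psi^{-1}\psi_i$ on $B(R_i)$. Then $\psi_{i+1}=\psi\chi$ agrees with $\psi_i$ on $B(R_i)$. Choose $R_{i+1}\ge R_i+1$ with $K_{i+1}\subset\psi_{i+1}(B(R_{i+1}))$, and continue. The maps $\psi_i|_{B(R_i)}$ fit together to give the required symplectomorphism.
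\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Put $Y=\partial W$. Let $W'$ be any sublevel domain that contains $W$ in its interior, and let $C=W'\setminus\inr W$.

We first show that $\pi_1(Y)\to\pi_1(C)$ is injective. Since $X$ is contractible,
\[
H_2(X,W;\Q)\cong H_1(W;\Q)=0 .
\]
Since there are no handles of index greater than $2$, we also have $H_3(X,W';\Q)=0$. The exact sequence of the triple $(X,W',W)$ and excision then give $H_2(C,Y;\Q)=0$.

The pair $(C,Y)$ has the homotopy type of a finite relative complex of dimension at most $2$. Both spaces are connected, so we may remove the relative $0$-cells by collapsing a forest. Thus $\pi_1(C)$ is obtained from $\pi_1(Y)$ by adding one generator for each $1$-cell and one relation for each $2$-cell. The exponent sum matrix is the relative cellular boundary map, which is injective over $\Q$ because $H_2(C,Y;\Q)=0$. Closed $3$-manifold groups are residually finite, by \cite{He} and geometrization. Lemma~\ref{lem:GR} now gives the injectivity.

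Next, $X$ is simply connected at infinity. So we may choose $W'$ large enough that every loop in $\partial W'$ is contractible in $X\setminus W$. Read from the top, $C$ is built on $\partial W'$ with handles of index at least $2$. Hence every loop in $Y$ is freely homotopic in $C$ to a loop in $\partial W'$, and is therefore contractible in $X\setminus\inr W$. The contraction has compact image, so it lies in $W''\setminus\inr W$ for some sublevel domain $W''$. By the injectivity above, applied to $W''$, the loop is contractible in $Y$.

It follows from the Poincar\'e conjecture that $Y$ is diffeomorphic to $S^3$. By the theorems of Gromov and Eliashberg \cite{Gr,El}, see also \cite[Chapter~16]{CE}, a Weinstein domain with boundary $S^3$ is a ball whose completion is symplectomorphic to standard $\R^4$. This proves (1).

For (2), exhaust $X$ by nested sublevel domains $W_i$ with $b_1(W_i)=0$. Let $U_i$ be the union of the images of $W_i$ under the forward Liouville flow. These open sets are nested and cover $X$, and $U_i$ is symplectomorphic to the completion of $W_i$. Now apply (1) and Lemma~\ref{lem:union}.
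\end{proof}

\begin{remark}
The contractible domain of \cite[Section~3.3]{EN} has nonzero symplectic homology. By Theorem~\ref{thm:unique}, it is not a sublevel domain of any Weinstein manifold homeomorphic to $\R^4$.

More generally, suppose that the standard smooth $\R^4$ had a Stein structure with a sublevel domain $W$ of nonzero symplectic homology. Then all sufficiently large sublevel domains would have $b_1>0$. Furthermore, every ball containing $W$ in its interior would be exotic. Indeed, a symplectic embedding of such a ball would restrict to an exact embedding of $W$ in standard $\R^4$, which Viterbo's transfer map \cite{Vi2} rules out. This would be an exotic ball in a manifold where both $[\omega]$ and $c_1$ vanish on $\pi_2$, the case that Theorem~\ref{thm:main} leaves open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} L. Bates and G. Peschke, \emph{A remarkable symplectic structure}, J. Differential Geom. 32 (1990), 533--538.

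\bibitem{BG} R. Budney and D. Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and Back}, AMS Colloquium Publications 59, 2012.

\bibitem{CM} K. Cieliebak and K. Mohnke, \emph{Punctured holomorphic curves and Lagrangian embeddings}, Invent. Math. 212 (2018), 213--295.

\bibitem{DLVW} A. Daemi, T. Lidman, D. S. Vela-Vick, and C.-M. M. Wong, \emph{Ribbon homology cobordisms}, Adv. Math. 408 (2022), 108580.

\bibitem{EH} I. Ekeland and H. Hofer, \emph{Symplectic topology and Hamiltonian dynamics}, Math. Z. 200 (1989), 355--378.

\bibitem{EN} T. Ekholm and L. Ng, \emph{Legendrian contact homology in the boundary of a subcritical Weinstein 4-manifold}, J. Differential Geom. 101 (2015), 67--157.

\bibitem{El} Y. Eliashberg, \emph{Filling by holomorphic discs and its applications}, in Geometry of Low-Dimensional Manifolds 2, London Math. Soc. Lecture Note Ser. 151, 1990, 45--67.

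\bibitem{GR} M. Gerstenhaber and O. S. Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. 48 (1962), 1531--1533.

\bibitem{Go} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998), 619--693.

\bibitem{Gor} C. McA. Gordon, \emph{Ribbon concordance of knots in the 3-sphere}, Math. Ann. 257 (1981), 157--170.

\bibitem{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{He} J. Hempel, \emph{Residual finiteness for 3-manifolds}, in Combinatorial Group Theory and Topology, Ann. of Math. Stud. 111, 1987, 379--396.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, second edition, AMS Colloquium Publications 52, 2012.

\bibitem{McL} M. McLean, \emph{Lefschetz fibrations and symplectic homology}, Geom. Topol. 13 (2009), 1877--1944.

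\bibitem{Po} L. Polterovich, \emph{The Maslov class of the Lagrange surfaces and Gromov's pseudo-holomorphic curves}, Trans. Amer. Math. Soc. 325 (1991), 241--248.

\bibitem{Ro} V. A. Rokhlin, \emph{Proof of Gudkov's hypothesis}, Funct. Anal. Appl. 6 (1972), 136--138.

\bibitem{SS} P. Seidel and I. Smith, \emph{The symplectic topology of Ramanujam's surface}, Comment. Math. Helv. 80 (2005), 859--881.

\bibitem{Vi} C. Viterbo, \emph{A new obstruction to embedding Lagrangian tori}, Invent. Math. 100 (1990), 301--320.

\bibitem{Vi2} C. Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. 9 (1999), 985--1033.

\end{thebibliography}

\end{document}
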